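\documentclass[12pt,leqno]{amsart}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\RAT}{\mathrm{RAT}}
\newcommand{\RCBR}{\mathrm{RCBR}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\marg}{marg}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Col}{Col}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem*{theorem4}{Theorem 4}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
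\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Hierarchies of Beliefs and Random Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fundamental Theorem of Epistemic Game Theory for games with Borel payoffs and Polish strategy spaces, previously known under $\bPi^1_3$-Determinacy, is equivalent to the Lebesgue measurability of all $\bDelta^1_2$ sets. It is therefore independent of $\mathsf{ZFC}$ and has no large cardinal strength. We determine exactly which Baire classes and strategy spaces require this hypothesis. For analytically measurable payoffs the theorem is consistent relative to $\mathsf{ZFC}$, follows from $\bDelta^1_2$-Determinacy, and, given two measurable cardinals, is equivalent to the measurability of all $\bDelta^1_3$ sets. For universally measurable payoffs it is false.
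\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The Fundamental Theorem of Epistemic Game Theory compares two descriptions of what can be played in a game when rationality is commonly believed.\footnote{A game is a pair $G=(\pi_1,\pi_2)$ of bounded, universally measurable functions on a product $X_1\times X_2$ of nonempty Polish spaces. We work in $\mathsf{ZFC}$. Full definitions are in Section 2.} A strategy is \emph{rationalizable}, in the sense of Bernheim \cite{bern} and Pearce \cite{pearce}, if it survives the repeated removal of strategies that are not best responses to any belief about the opponent's surviving strategies. It is consistent with \emph{Rationality and Common Belief in Rationality} if a single coherent hierarchy of beliefs supports it at every order. Writing $\RAT(G)$ and $\RCBR(G)$ for the two sets, the theorem asserts that
$$\RAT(G)=\RCBR(G).$$
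The inclusion from right to left always holds. The other inclusion requires that beliefs which are given one strategy at a time can be assembled measurably.

For finite games, and for compact games with continuous payoffs, the theorem goes back to Brandenburger and Dekel \cite{bd1} and Tan and Werlang \cite{tw}. Arieli \cite{arieli} removed the compactness assumption. Discontinuous payoffs were treated by Zoble in \cite{z1}, and again in \cite{z3}, where local compactness is relaxed to $\sigma$-compactness.

\begin{theorem} (Zoble) The Fundamental Theorem holds for Baire class one payoffs on $\sigma$-compact Polish spaces. Under $\bPi^1_3$-Determinacy it holds for Borel payoffs, and even analytically measurable payoffs, on all Polish spaces. \end{theorem}

These results are proved for abstract relations $E$ between strategies and beliefs, of which the best response relation of a game is an example. For a Borel game this relation is co-analytic. Zoble shows in \cite{z4} that the equation $\RAT(E)=\RCBR(E)$ for all co-analytic relations implies that $\bDelta^1_2$ sets are measurable. He asks there what its consistency strength is and whether it follows from analytic determinacy, and he asks in \cite{z3} whether $\bPi^1_3$-Determinacy is necessary for Borel games. Our main result answers these questions.

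\begin{theorem1} The following are equivalent.
\begin{enumerate}
\item $\RAT(G)=\RCBR(G)$ for every game $G$ with Borel payoffs.
\item $\RAT(E)=\RCBR(E)$ for every pair $E$ of $\bSigma^1_2$ relations between strategies and beliefs.
\item $\RAT(G)$ is $\bSigma^1_2$ for every game $G$ with Borel payoffs.
\item Every $\bDelta^1_2$ set of reals is Lebesgue measurable.
\end{enumerate}
\end{theorem1}

By a theorem of Judah and Shelah \cite{js}, (4) says that for each real $a$ there is a random real over $L[a]$. So the Fundamental Theorem for Borel games fails in $L$, follows from $\mathsf{MA}+\neg\mathsf{CH}$ and from analytic determinacy, and holds after $\aleph_1$ random reals are added to any model of $\mathsf{ZFC}$. We can also say exactly where the independence begins.

\begin{theorem2} Let $X_1,X_2$ be nonempty Polish spaces and let $\xi<\omega_1$. The statement that $\RAT(G)=\RCBR(G)$ for all games on $X_1\times X_2$ with payoffs of Baire class $\xi$ is true if
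\begin{enumerate}
\item $\xi=0$, or
\item one of the spaces is countable, or
\item $\xi=1$ and both spaces are $\sigma$-compact.
\end{enumerate}
In every other case it is equivalent to the measurability of all $\bDelta^1_2$ sets.
\end{theorem2}

Cases (1) and (3) are the theorems of Arieli and Zoble, which are thus sharp. In $L$ there is a counterexample of Baire class two on the unit square. There is also one on $\omega^\omega\times2^\omega$ in which one payoff is continuous and the other is upper semicontinuous with three values.

The main step is the implication from (4) to (2) in Theorem 1. The method of \cite{z1} and \cite{z3} is to bound the complexity of $\RAT(E)$ by normed induction and then to uniformize. Since $\bPi^1_2$ is not a normed class, that method has to pass to $\bPi^1_3$, and it uses determinacy there. We make no estimate of the complexity of $\RAT(E)$. We use a countable elementary submodel to cut $E$ down to an analytic relation, and we show that the rationalizable strategies in the submodel remain rationalizable for the smaller relation. If one of them were lost at some stage, a random real would produce another that is lost at an earlier stage. The argument applies to any relation with a suitable tree representation, which lets us treat the next level too.

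\begin{theorem3} The statement that $\RAT(G)=\RCBR(G)$ for all games with analytically measurable payoffs
\begin{enumerate}
\item implies that every $\bDelta^1_3$ set is Lebesgue measurable,
\item is consistent relative to $\mathsf{ZFC}$,
\item follows from $\bDelta^1_2$-Determinacy, and
\item is equivalent to the measurability of all $\bDelta^1_3$ sets, if there are two measurable cardinals.
\end{enumerate}
\end{theorem3}

We do not know whether the equivalence in (4) is provable in $\mathsf{ZFC}$ alone. Its proof is the only one in the paper that uses core model theory.

Finally, a counterexample with universally measurable best response relations is constructed in \cite{z1} from the Continuum Hypothesis. Some such hypothesis is needed for that conclusion, but none is needed if it is the payoffs that are to be universally measurable.

\begin{theorem4} There is a game $G$ on the unit square with universally measurable payoffs and $\RAT(G)\neq\RCBR(G)$. On the other hand, it is consistent relative to $\mathsf{ZFC}$ that $\RAT(E)=\RCBR(E)$ for all universally measurable relations $E$. \end{theorem4}

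\section{Background on Interactive Epistemics}

We write $\N=\omega^\omega$ and $C=2^\omega$, and $\m$ is the coin-tossing measure on $C$, which we use in place of Lebesgue measure. For Polish $Y$, $\Delta(Y)$ is the Polish space of Borel probability measures on $Y$, and $\delta_y$ is the point mass at $y$. Measures are completed. Thus for an arbitrary set $A$, the equation $\mu(A)=1$ means that $A$ contains a Borel set of measure one. A function is analytically measurable if it is measurable for the $\sigma$-algebra generated by the analytic sets. The opponent of player $i$ is called $j$. The next two definitions follow \cite{z1}.

\begin{defn} A pair of relations between strategies and beliefs consists of sets $E_i\subseteq X_i\times\Delta(X_j)$ for $i=1,2$. We put
$$X=X_1\oplus X_2,\qquad Z=X\times\Delta(X),$$
and identify the pair with the set $E=E_1\cup E_2\subseteq Z$. A set $R\subseteq X$ is \emph{$E$-justified} if for every $x\in R$ there is $\mu$ with $(x,\mu)\in E$ and $\mu(R)=1$. The union of all $E$-justified sets is $E$-justified and is denoted $\RAT(E)$. It is the set left by the transfinite elimination process. \end{defn}

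\begin{defn} Let $T_1,T_2$ be the universal type spaces of \cite{bd2}, with their homeomorphisms $\lambda_i:T_i\to\Delta(X_j\times T_j)$. For $t\in T_i$ let $t^1$ be the marginal of $\lambda_i(t)$ on $X_j$. Put
\begin{align*}
R_i^1&=\{(s,t)\in X_i\times T_i\mid (s,t^1)\in E_i\},\\
R_i^{n+1}&=\{(s,t)\in R_i^n\mid \lambda_i(t)(R_j^n)=1\},
\end{align*}
and $R_i^\infty=\bigcap_nR_i^n$. Then $\RCBR(E)\subseteq X$ is the union of the projections of $R_1^\infty$ and $R_2^\infty$. \end{defn}

For a game $G$ we extend the payoffs to beliefs by integration. The sets $\RAT(G)$ and $\RCBR(G)$ are those of the relation $E^G$, where $(s,\mu)\in E_i^G$ means that $s$ maximizes player $i$'s expected payoff against $\mu$ over all of $X_i$.

If $(s,t)\in R_i^\infty$, then $R_j^\infty$ contains a Borel set of $\lambda_i(t)$-measure one. Its projection is an analytic subset of $\RCBR(E)$, so
\begin{equation}\label{easy}
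\lambda_i(t)(R_j^\infty)=1\quad\text{and}\quad t^1(\RCBR(E))=1.
\end{equation}
In particular $\RCBR(E)\subseteq\RAT(E)$, which is Lemma 3.5 of \cite{z1}.

We need one property of the type spaces. Suppose $\Omega_1,\Omega_2$ are standard Borel spaces, and $\sigma_i:\Omega_i\to X_i$ and $Q_i:\Omega_i\to\Delta(\Omega_j)$ are Borel. Then there are Borel maps $\tau_i:\Omega_i\to T_i$ with
\begin{equation}\label{universal}
\lambda_i(\tau_i(u))=(\sigma_j,\tau_j)_*Q_i(u).
\end{equation}
These are the usual hierarchy maps, whose coordinates are $\tau_i^1(u)=(\sigma_j)_*Q_i(u)$ and $\tau_i^{n+1}(u)=(\sigma_j,\tau_j^1,\dots,\tau_j^n)_*Q_i(u)$.

We also use the following standard facts. Here $Y,Y'$ are Polish, and a real is random over a model if it avoids every null Borel set coded in that model.

\begin{enumerate}
\item[(F1)] If $f$ is a bounded Borel function on $Y\times Y'$, then $(y,\mu)\mapsto\int f(y,\cdot)\,d\mu$ is Borel \cite[17.25]{kechris}. Hence $E^G$ is $\bPi^1_1$ when $G$ has Borel payoffs.
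\item[(F2)] If $A\subseteq Y\times Y'$ is analytic, so is $\{(y,\mu)\mid\mu(A_y)>q\}$ for each real $q$, and hence so is $\{(y,\mu)\mid\mu(A_y)=1\}$ \cite[29.26]{kechris}.
\item[(F3)] (Jankov, von Neumann) If $A\subseteq Y\times Y'$ is analytic and $\mu\in\Delta(Y)$, there is a Borel $f$ with $(y,f(y))\in A$ for $\mu$-almost every $y\in\proj_Y(A)$ \cite[18.1, 21.10]{kechris}.
\item[(F4)] (Shoenfield) Every $\Sigma^1_2(b)$ subset of $\N$ is the projection $p[S]$ of a tree $S\in L[b]$ on $\omega\times\omega_1$, and $\Sigma^1_2$ statements are absolute for inner models. Also, $\Sigma^1_1$ statements are absolute for transitive models \cite[Chapter 25]{jech}.
\item[(F5)] (Solovay) Let $N$ be a transitive model of enough of $\mathsf{ZFC}$ and let $\psi$ be a formula with parameters in $N$. There is a Borel set $K\subseteq C$ coded in $N$ such that, for all $y$ random over $N$, we have $N[y]\models\psi(y)$ if and only if $y\in K$ \cite{solovay}, \cite[Chapter 26]{jech}.
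\item[(F6)] (Judah and Shelah; Solovay) All $\bDelta^1_2$ sets are measurable if and only if for every real $a$ some real is random over $L[a]$. All $\bSigma^1_2$ sets are measurable if and only if for every real $a$ almost every real is random over $L[a]$ \cite{js}, \cite[Chapter 9]{bj}.
\end{enumerate}

\section{Belief Hierarchies and Towers of Measures}

We first replace types by objects that are defined by linear conditions and so can be averaged. For $\nu\in\Delta(Z)$ let $\marg(\nu)$ be its marginal on $X$, and let $\bary(\nu)\in\Delta(X)$ be the average belief,
$$\bary(\nu)(B)=\int\mu(B)\,d\nu(x,\mu).$$
Both maps are Borel and commute with mixtures of measures.

\begin{defn} Let $A\subseteq Z$. An \emph{$A$-chain over $\mu$} is a sequence of measures $\nu_n\in\Delta(Z)$ such that $\marg(\nu_0)=\mu$ and, for all $n$,
$$\nu_n(A)=1\quad\text{and}\quad\marg(\nu_{n+1})=\bary(\nu_n).$$ \end{defn}

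\begin{lem}\label{chain} If there is an $E$-chain over $\delta_s$, then $s\in\RCBR(E)$. \end{lem}

\begin{proof} Let $(\nu_n)$ be the chain and choose Borel sets $B_n\subseteq E$ with $\nu_n(B_n)=1$. By disintegration \cite[17.35]{kechris} there are Borel maps $k_n:X\to\Delta(\Delta(X))$ with
$$\nu_n=\int\delta_y\times k_n(y)\ d\marg(\nu_n)(y).$$
Let $\Omega=\omega\times Z$ and $\hat\nu_n=\delta_n\times\nu_n$. Define Borel maps $\sigma:\Omega\to X$ and $Q:\Omega\to\Delta(\Omega)$ by
$$\sigma(n,x,\mu)=x,\qquad Q(n,x,\mu)=\delta_{n+1}\times\int\delta_y\times k_{n+1}(y)\,d\mu(y).$$
Then $\sigma_*Q(n,x,\mu)=\mu$, and the chain condition gives $\int Q\,d\hat\nu_n=\hat\nu_{n+1}$. Define Borel sets\footnote{The same trimming is used for correlated equilibria in Section 4 of \cite{z2}.}
$$\Omega^0=\bigcup_n\{n\}\times B_n,\qquad\Omega^{l+1}=\{u\in\Omega^l\mid Q(u)(\Omega^l)=1\}.$$
If $\hat\nu_{n+1}(\Omega^l)=1$, then $Q(u)(\Omega^l)=1$ for $\hat\nu_n$-almost every $u$. So by induction on $l$ we have $\hat\nu_n(\Omega^l)=1$ for all $n$ and $l$. Let $\Omega^\infty=\bigcap_l\Omega^l$. Every $u\in\Omega^\infty$ satisfies
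$$Q(u)(\Omega^\infty)=1\quad\text{and}\quad(\sigma(u),\sigma_*Q(u))\in E.$$
Since $\hat\nu_0(\Omega^\infty)=1$, some $u\in\Omega^\infty$ has $\sigma(u)=s$.

Put $\Omega_i=\Omega^\infty\cap\sigma^{-1}(X_i)$. Then $Q$ maps $\Omega_i$ into $\Delta(\Omega_j)$, so there are maps $\tau_i$ as in \eqref{universal}. The analytic set $Y_i=(\sigma,\tau_i)[\Omega_i]$ is contained in $R_i^1$, and $\lambda_i(t)(Y_j)=1$ whenever $(x,t)\in Y_i$. By induction, $Y_i\subseteq R_i^n$ for both $i$ and all $n$. Thus $s\in\RCBR(E)$. \end{proof}

Next we approximate chains by well-founded trees of measures. Let $\LO$ be the Polish space of linear orders on subsets of $\omega$. The set $\WO\subseteq\LO$ of wellorders is complete co-analytic.

\begin{defn} Let $A\subseteq Z$ and let $\ell$ be a countable linear order. An \emph{$(A,\ell)$-tower over $\mu$} is a family of measures $\nu_u\in\Delta(Z)$, indexed by the nonempty finite strictly $\ell$-decreasing sequences $u$, such that
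$$\nu_u(A)=1,\qquad\marg(\nu_{\langle\xi\rangle})=\mu,\qquad\marg(\nu_{u^\frown\xi})=\bary(\nu_u)$$
for all indices. Let $A^{[\ell]}$ be the set of $x\in X$ such that there is an $(A,\ell)$-tower over $\delta_x$. This set depends only on $A$ and the order type of $\ell$. \end{defn}

\begin{lem}\label{tower} Towers have the following properties.
\begin{enumerate}
\item If $Y$ is Polish and $U\subseteq Y\times Z$ is analytic, then
$$\{(r,\ell,x)\in Y\times\LO\times X\mid x\in(U_r)^{[\ell]}\}$$
is analytic.
\item Let $A$ be analytic, $(x,\mu)\in A$ and $\alpha<\omega_1$. If $\mu(A^{[\beta]})=1$ for all $\beta<\alpha$, then $x\in A^{[\alpha]}$.
\item If $A\subseteq E$ and $\ell$ is ill-founded, then $A^{[\ell]}\subseteq\RCBR(E)$.
\end{enumerate}
\end{lem}

\begin{proof} By (F1) and (F2), the statement that $(\nu_u)$ is a $(U_r,\ell)$-tower over $\delta_x$ is a countable conjunction of analytic conditions on $(r,\ell,x,(\nu_u))$. Projecting gives (1).

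For (2), fix $\beta<\alpha$. By (F3) there are Borel maps $y\mapsto\nu_u(y)$ such that $(\nu_u(y))_u$ is an $(A,\beta)$-tower over $\delta_y$ for $\mu$-almost every $y$. Let
$$\nu_u^\beta=\int\nu_u(y)\,d\mu(y).$$
Every Borel superset of $A$ has $\nu^\beta_u$-measure one, and $A$ is universally measurable, so $\nu_u^\beta(A)=1$. The marginal conditions are preserved by averaging. Hence $(\nu_u^\beta)_u$ is an $(A,\beta)$-tower over $\mu$. The point mass $\delta_{(x,\mu)}$ has marginal $\delta_x$ and average belief $\mu$. Therefore
$$\nu_{\langle\beta\rangle}=\delta_{(x,\mu)},\qquad\nu_{\langle\beta\rangle^\frown u}=\nu_u^\beta\qquad(\beta<\alpha)$$
defines an $(A,\alpha)$-tower over $\delta_x$.

For (3), the measures indexed by the initial segments of an infinite decreasing sequence form an $E$-chain, and Lemma \ref{chain} applies. \end{proof}

This already gives a short proof of the analytic case, which is due to Arieli \cite{arieli} and, in this form, to Zoble \cite{z1}.

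\begin{cor}\label{analytic} If $E$ is analytic, then $\RAT(E)=\RCBR(E)$. \end{cor}

\begin{proof} By Lemma \ref{tower}(2) and induction, $\RAT(E)\subseteq E^{[\alpha]}$ for all $\alpha<\omega_1$. So for $s\in\RAT(E)$ the analytic set $\{\ell\in\LO\mid s\in E^{[\ell]}\}$ includes $\WO$. As $\WO$ is not analytic, this set contains an ill-founded order, and Lemma \ref{tower}(3) applies. \end{proof}

\section{Belief Hierarchies and Random Reals}

\begin{defn} A subset $A$ of a Polish space $Y$ has a \emph{small Suslin representation} if there are an infinite ordinal $\kappa$, a tree $S$ on $\omega\times\kappa$ and a Borel map $e:\N\to Y$ such that $A=e[p[S]]$ and, for every real $a$, there is a random real over $L[S,a]$. \end{defn}

We ask for only one random real over each model, so a set with such a representation need not be measurable.

\begin{thm}\label{main} If $E$ has a small Suslin representation, then
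$$\RAT(E)=\RCBR(E).$$ \end{thm}

\begin{proof} Let $\kappa,S,e$ be the representation. Put $R=\RAT(E)$ and fix $s\in R$. With $r$ ranging over the Polish space of trees on $\omega\times\omega$, let
$$\Theta=\{(r,\ell,x)\mid \ell\in\LO\text{ and }x\in(e[p[r]])^{[\ell]}\}.$$
This set is analytic by Lemma \ref{tower}(1).

Choose a large $\chi$ such that $V_\chi$ satisfies a sufficient finite fragment of $\mathsf{ZFC}$. Let $H\prec V_\chi$ be countable and contain $X,E,R,s,\kappa,S,e$ and $\Theta$. Let $M$ be the transitive collapse of $H$, and let $\bar S,\bar\kappa$ be the images of $S,\kappa$. Note that $H$ and $M$ have the same reals. In $V$, define
$$A=e[p[\bar S]].$$
The tree $\bar S$ is countable, and is isomorphic to the restriction of $S$ to ordinals in $H$. So $A$ is analytic and $A\subseteq E$. By elementarity each point of $E\cap H$ comes from a branch of $S$ that belongs to $H$, and such a branch uses only ordinals in $H$. Thus
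$$E\cap H\subseteq A\subseteq E.$$
By a \emph{copy} of $\bar S$ we mean a tree on $\omega\times\omega$ obtained from $\bar S$ through a bijection of $\bar\kappa$ with $\omega$. If $r$ is a copy, then
\begin{equation}\label{copy}
(r,\ell,x)\in\Theta\iff x\in A^{[\ell]}.
\end{equation}

\begin{claim} $R\cap H\subseteq A^{[\alpha]}$ for every ordinal $\alpha\in M$. \end{claim}

We prove the claim by induction on $\alpha$. Let $x\in R\cap H$. There is $\mu\in H$ with $(x,\mu)\in E$ and $\mu(R)=1$, and then $(x,\mu)\in A$. By Lemma \ref{tower}(2) it suffices to fix $\beta<\alpha$ and show that $\mu(A^{[\beta]})=1$.

Every Borel probability measure on a Polish space is a Borel image of $\m$, and $R$ contains a Borel set of $\mu$-measure one. So there is a Borel map $g:C\to X$ with
$$g_*\m=\mu\quad\text{and}\quad g[C]\subseteq R,$$
and we may take $g\in H$. The set $\{(r,\ell,y)\mid(r,\ell,g(y))\in\Theta\}$ is analytic and belongs to $H$. It is therefore defined by a $\Sigma^1_1$ formula $\theta(r,\ell,y,a)$ with a real parameter $a\in H$. Let
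$$N=(L[\bar S,a])^M.$$
This is a countable transitive model with the same ordinals as $M$. By our hypothesis and elementarity, $M$ contains a real that is random over $N$.

Let $\gamma=\max(\bar\kappa,\beta)$, and let $\psi(y)$ be the following statement, whose other parameters lie in $N$:
\begin{quote} $\Col(\omega,\gamma)$ forces that there are a copy $r$ of $\bar S$ and an $\ell\in\LO$ of order type $\beta$ such that $\theta(r,\ell,y,a)$. \end{quote}
Suppose $y$ is random over $N$. As $N[y]$ is countable, $\Col(\omega,\gamma)$-generic filters over it exist below every condition. Each resulting extension contains a copy of $\bar S$ and an element of $\LO$ of type $\beta$, and it evaluates $\theta$ correctly. By \eqref{copy}, the statement to be forced holds in all these extensions if $g(y)\in A^{[\beta]}$, and in none of them otherwise. Thus $N[y]\models\psi(y)$ if and only if $g(y)\in A^{[\beta]}$. By (F5) there is a Borel set $K$ coded in $N$ such that
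\begin{equation}\label{solovay}
g(y)\in A^{[\beta]}\iff y\in K\qquad\text{for all $y$ random over $N$.}
\end{equation}

Suppose that $\m(K)<1$. By the zero-one law, the set of finite modifications of points of $C\setminus K$ has measure one. This set is coded in $N$, so it contains every real random over $N$. Finite modifications of random reals are random. Hence there is $y\in M\setminus K$ that is random over $N$. Now $g,y\in H$, so $g(y)\in R\cap H$, and the induction hypothesis gives $g(y)\in A^{[\beta]}$. This contradicts \eqref{solovay}.

So $\m(K)=1$. Since $N$ is countable, almost every real of $V$ is random over $N$. By \eqref{solovay}, $g(y)\in A^{[\beta]}$ for almost every $y$. As $A^{[\beta]}$ is analytic and $g_*\m=\mu$, we get $\mu(A^{[\beta]})=1$. This proves the claim.

\medskip
To finish, let $h$ be $\Col(\omega,\bar\kappa)$-generic over $M$, and let $r_0\in M[h]$ be a copy of $\bar S$. The set $\{(r,\ell)\mid(r,\ell,s)\in\Theta\}$ belongs to $H$, so it is defined by a $\Sigma^1_1$ formula $\theta'(r,\ell,a')$ with $a'\in M$. Every $\ell\in\WO^{M[h]}$ has its order type in $M$. By the claim, \eqref{copy} and absoluteness,
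$$M[h]\models\forall\ell\in\WO\ \theta'(r_0,\ell,a').$$
Since $M[h]$ satisfies that $\WO$ is not analytic, it contains an ill-founded $\ell\in\LO$ with $\theta'(r_0,\ell,a')$. Both properties of $\ell$ hold in $V$. So $s\in A^{[\ell]}$, and $s\in\RCBR(E)$ by Lemma \ref{tower}(3). \end{proof}

\begin{cor}\label{sigma2} If all $\bDelta^1_2$ sets are measurable, then $\RAT(E)=\RCBR(E)$ for every $\bSigma^1_2$ relation $E$. \end{cor}

\begin{proof} Let $e:\N\to Z$ be a continuous surjection. By (F4), $e^{-1}(E)=p[S]$ for a tree $S$ lying in $L[b]$ for some real $b$. Then $L[S,a]\subseteq L[a,b]$ for every real $a$, so the representation is small by (F6). \end{proof}

\begin{cor}\label{cov} If $C$ is not the union of $\aleph_1$ null sets, then $\RAT(E)=\RCBR(E)$ whenever $E$ is a union of $\aleph_1$ Borel sets. \end{cor}

\begin{proof} Such an $E$ has the form $e[p[S]]$ with $S$ a tree on $\omega\times\omega_1$. By condensation each $L[S,a]$ contains at most $\aleph_1$ reals, so there is a random real over it. \end{proof}

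\section{Counterexamples and the Borel Case}

We now build games that detect non-measurable sets. Two ingredients come from Zoble's work: the indicator of a closed set can produce a complete co-analytic best response relation \cite[Proposition 7.17]{z1}, and a measurable choice of witnesses for a $\bDelta^1_2$ set makes that set measurable \cite[Theorem B]{z4}. To obtain a game rather than a relation, we must use payoffs to prescribe beliefs. We do this with a quadratic scoring rule.

\begin{defn}\label{game} Let $X_1,X_2$ be uncountable Polish spaces, and let $W=C^3$, with elements written $w=(c,x,y)$. Fix disjoint homeomorphic copies of $C^2$, $W$ and $\N$ in $X_1$, and a copy of $W\times\{0,1,2\}$ in $X_2$. The copy of $\N$ is a $G_\delta$ set. If $X_1$ is not $\sigma$-compact we take it to be closed, using the theorem of Hurewicz \cite[7.10]{kechris}.

Choose continuous functions $h_n:X_1\to[0,1]$ such that the map $\eta(\mu)=(\int h_n\,d\mu)_{n<\omega}$ is injective on $\Delta(X_1)$. Choose a continuous map $q:X_2\to[0,1]^\omega$ such that
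$$q(w,0)=\eta(\delta_w),\qquad q(w,1)=\eta(\delta_c\times\m),\qquad q[W\times\{2\}]=[0,1]^\omega.$$
Here $\delta_c\times\m$ is a measure on $C^2\subseteq X_1$. Such a $q$ exists by the Tietze Extension Theorem, since the Hilbert cube is a continuous image of the Cantor set. Player 2 has the continuous payoff
$$\pi_2(s,v)=-\sum_n2^{-n}(h_n(s)-q_n(v))^2.$$

Given a universally measurable set $F\subseteq\N\times W$, let
\begin{align*}
J&=\{((c,x),(w,0))\mid w=(c,x,y)\in W\}\cup\{(w,(w,1))\mid w\in W\},\\
\hat F&=\{(z,(w,1))\mid(z,w)\in F\}.
\end{align*}
Player 1 has the payoff
$$\pi_1=1_J+1_{\N\times X_2}+1_{\hat F}.$$
We call this game $G_F$, and associate with it the sets
$$P=\{w\in W\mid\forall z\ (z,w)\notin F\},\qquad D_c=\{x\mid\exists y\ (c,x,y)\in P\}.$$
\end{defn}

\begin{rem}\label{class} The set $J$ is compact. If $F$ is closed, then $\pi_1$ is a sum of three indicators of $G_\delta$ sets, so it is of Baire class two. If in addition $X_1$ is not $\sigma$-compact, the three sets are closed, so $\pi_1$ is upper semicontinuous and of Baire class one. Every $\bPi^1_1$ set $P\subseteq W$ arises from a closed $F$. \end{rem}

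\begin{lem}\label{analysis} Let $w_0\in W$ have first coordinate $c$.
\begin{enumerate}
\item $(w_0,1)\in\RAT(G_F)$ if and only if $\m(D_c)=1$.
\item Suppose $A\subseteq C$, and $y(0)=1_A(x)$ whenever $(c,x,y)\in P$. If $(w_0,1)\in\RCBR(G_F)$, then $A$ is measurable.
\end{enumerate}
\end{lem}

\begin{proof} Up to a term that does not depend on $v$, player 2's expected payoff against $\mu$ is $-\sum_n2^{-n}(\eta_n(\mu)-q_n(v))^2$. As $q$ is onto, $v$ is a best response to $\mu$ exactly when $q(v)=\eta(\mu)$. Hence, for $w=(c,x,y)$:
\begin{enumerate}
\item[(a)] $(w,0)$ is a best response to $\delta_w$ and to no other belief;
\item[(b)] $(w,1)$ is a best response to $\delta_c\times\m$ and to no other belief.
\end{enumerate}
Player 1 gets at least $1$ from each $z\in\N$ and at most $1$ from each other strategy. So a strategy outside $\N$ is a best response exactly when it earns $1$ almost surely and no $z$ has expected payoff above $1$. Hence:
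\begin{enumerate}
\item[(c)] $(c,x)$ is a best response to $\mu$ if and only if $\mu$ concentrates on $\{((c,x,y),0)\mid y\in C\}$;
\item[(d)] $w$ is a best response to $\mu$ if and only if $\mu=\delta_{(w,1)}$ and $w\in P$.
\end{enumerate}

By (a) and (d), if $(w,0)$ is rationalizable then $w\in P$. So by (c), if $(c,x)$ is rationalizable then $x\in D_c$. So by (b), if $(w_0,1)$ is rationalizable then $\m(D_c)=1$. Conversely, suppose $\m(D_c)=1$, and put $W'=\{c\}\times C^2$ and $P'=P\cap W'$. By (a)--(d), the sets
$$(\{c\}\times D_c)\cup P'\subseteq X_1\quad\text{and}\quad(P'\times\{0\})\cup(W'\times\{1\})\subseteq X_2$$
together form a justified set. This proves (1).

For (2), let $t_0$ witness $(w_0,1)\in\RCBR(G_F)$. By \eqref{easy} and (b), there is a Borel set $B\subseteq R_1^\infty$ of $\lambda_2(t_0)$-measure one, and its projection to $X_1$ has $(\delta_c\times\m)$-measure one. Suppose $((c,x),t)\in B$. By \eqref{easy}, $t^1$ concentrates on rationalizable strategies. With (c), it follows that $t^1$ concentrates on the points $((c,x,y),0)$ with $(c,x,y)\in P$. So $t^1(Y)=1_A(x)$, where $Y$ is the closed set of all $(w,0)$ whose coordinate $y$ has $y(0)=1$. The sets
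$$A_k=\{x\mid\exists t\ [((c,x),t)\in B\text{ and }t^1(Y)=k]\}\qquad(k=0,1)$$
are analytic. They satisfy $A_1\subseteq A\subseteq C\setminus A_0$ and $\m(A_0\cup A_1)=1$, so $A$ is measurable. \end{proof}

\begin{prop}\label{counter} Let $A\subseteq C$ be non-measurable. Suppose $P_0,P_1\subseteq C^2$ have first projections $C\setminus A$ and $A$ respectively, and that $C^2\setminus P_k$ is the projection of a universally measurable set $F_k\subseteq\N\times C^2$. Let
$$F=\{(z,(c,x,k^\frown y))\mid c\in C,\ k\in\{0,1\},\ (z,x,y)\in F_k\}.$$
Then $\RAT(G_F)\neq\RCBR(G_F)$. If $A$ is $\bDelta^1_2$ we can take $F$ closed, and if $A$ is $\bDelta^1_3$ we can take $F$ co-analytic. \end{prop}

\begin{proof} Here $(c,x,k^\frown y)\in P$ if and only if $(x,y)\in P_k$. Thus $D_c=C$, and the hypothesis on $A$ in Lemma \ref{analysis}(2) holds. So each $(w,1)$ belongs to $\RAT(G_F)\setminus\RCBR(G_F)$. If $A$ is $\bDelta^1_{n+1}$, the sets $P_k$ can be taken in $\bPi^1_n$, which gives the last assertion. \end{proof}

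\begin{proof}[Proof of Theorem 1] Corollary \ref{sigma2} shows that (4) implies (2), and (2) implies (1) by (F1). Proposition \ref{counter} shows that (1) implies (4). For a Borel game the sets $R_i^n$ are co-analytic, by induction using (F2). So $\RCBR(G)$ is $\bSigma^1_2$, and (1) implies (3).

It remains to refute (3) when (4) fails. By (F6), fix a real $a$ such that the null Borel sets coded in $L[a]$ cover $C$. Let $I\subseteq C$ be $\bPi^1_2$ and not $\bSigma^1_2$. Choose a Borel map $\phi:C\times\N\to\LO$ such that $c\notin I$ if and only if $\phi(c,z)\in\WO$ for some $z$. Let $D$ be the set of $(c,x)$ for which there is $\ell\in\WO$, of order type $\alpha$ say, such that
\begin{enumerate}
\item[(i)] $x$ lies in a null Borel set with a code in $L_\alpha[a]$, and
\item[(ii)] there is no $z$ such that $\phi(c,z)$ embeds in $\ell$.
\end{enumerate}
The set $D$ is $\bSigma^1_2$. If $c\in I$, then (ii) always holds, so the section of $D$ at $c$ is $C$. If $c\notin I$, then (ii) puts a countable bound on $\alpha$, so the section is covered by countably many null sets. Choose a closed $F$ whose associated set $P$ projects onto $D$. By Lemma \ref{analysis}(1),
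$$c\in I\iff((c,c,c),1)\in\RAT(G_F).$$
So $\RAT(G_F)$ is not $\bSigma^1_2$. \end{proof}

\begin{proof}[Proof of Theorem 2] Suppose none of the three cases applies. Then both spaces are uncountable. Moreover either $\xi\geq2$, or $\xi=1$ and one space, say $X_1$, is not $\sigma$-compact. The equivalence follows from Theorem 1, Proposition \ref{counter} and Remark \ref{class}.

Now suppose one of the cases applies, and write player $i$'s own strategy first in $\pi_i$. We show that
$$v_i(\mu)=\sup_{s\in X_i}\pi_i(s,\mu)$$
is Borel. Then $E^G$ is Borel and Corollary \ref{analytic} applies.

If $\xi=0$, or if $X_i$ is countable, the supremum can be taken over a fixed countable set. The same is true if $X_j$ is countable: the set of functions $\pi_i(s,\cdot)$ is then separable and metrizable under pointwise convergence, and dominated convergence applies. In case (3), $\pi_i$ is a pointwise limit of uniformly bounded continuous functions, and so is its extension to $X_i\times\Delta(X_j)$. Thus $\{(s,\mu)\mid\pi_i(s,\mu)>b\}$ is $F_\sigma$ for every real $b$. Its projection along the $\sigma$-compact space $X_i$ is again $F_\sigma$, and that projection is $\{\mu\mid v_i(\mu)>b\}$. \end{proof}

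\begin{proof}[Proof of Theorem 4] By a theorem of Grzegorek (see \cite{lns}), there is an injection of some non-measurable set $A\subseteq C$ into a universally null subset of $C$. As observed in \cite{z2}, its graph $\Gamma$ is universally null. Indeed, given an atomless measure on $C^2$, only countably many points of $\Gamma$ lie over atoms of the second marginal, and the remaining points lie over a null set. In particular $\Gamma$ is universally measurable. Apply Proposition \ref{counter} with $X_1=X_2=[0,1]$, $P_1=\Gamma$, $P_0=(C\setminus A)\times C$, and
$$F_1=\N\times(C^2\setminus\Gamma),\qquad F_0=\{(z,x,y)\mid z\in C\text{ and }(x,z)\in\Gamma\}.$$

For the second assertion, add $\aleph_2$ random reals to $L$. In this model $C$ is not the union of $\aleph_1$ null sets. By Larson, Neeman and Shelah \cite{lns}, every universally measurable set there is a union of $\aleph_1$ Borel sets.\footnote{This model is used in \cite{z2} to uniformize universally measurable relations almost everywhere.} Apply Corollary \ref{cov}. \end{proof}

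In \cite{arieli} a justifying belief is a Borel measure on the subspace of surviving strategies (see Remark 2.6 of \cite{z1}). This amounts to requiring only that $R$ have $\mu$-outer measure one in the definition of a justified set. Let $\RAT^{\mathrm{out}}$ denote the resulting solution concept. The choice of convention changes the strength of the theorem.

\begin{prop} $\RAT^{\mathrm{out}}(G)=\RCBR(G)$ for all Borel games $G$ if and only if all $\bSigma^1_2$ sets are measurable. \end{prop}

\begin{proof} Assume measurability. Run the proof of Theorem \ref{main} with $R=\RAT^{\mathrm{out}}(G)$ and the Shoenfield tree, dropping the requirement $g[C]\subseteq R$. That requirement was used only to refute $\m(K)<1$. If $\m(K)<1$, then by (F6) and elementarity there is a Borel set $K'\subseteq C\setminus K$ of positive measure, coded in $M$, whose members are random over $N$. The analytic set $g[K']$ has positive $\mu$-measure, so it meets $R$. By elementarity some $y\in K'\cap H$ has $g(y)\in R$, and we reach the same contradiction.

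Conversely, let $A\subseteq C$ be $\bSigma^1_2$ and let $B\supseteq A$ be a Borel set of least measure. Choose a closed $F$ with $D_c=A\cup(C\setminus B)$ for all $c$. This set has outer measure one, so the set displayed in the proof of Lemma \ref{analysis}(1) shows that $(w,1)\in\RAT^{\mathrm{out}}(G_F)$. If also $(w,1)\in\RCBR(G_F)\subseteq\RAT(G_F)$, then $\m(D_c)=1$. So $B\setminus A$ is null and $A$ is measurable. \end{proof}

\section{The Analytically Measurable Case}

We begin with a complexity calculation that is also made in \cite{z2}.

\begin{lem}\label{pi2} If $G$ has analytically measurable payoffs, then $E^G$ is $\bPi^1_2$. \end{lem}

\begin{proof} By (F2), the map $(s,\mu)\mapsto\mu(A_s)$ is analytically measurable when $A$ is analytic. By the $\pi$-$\lambda$ theorem this extends to the $\sigma$-algebra generated by the analytic sets. Approximating by simple functions, we see that $(s,\mu)\mapsto\pi_i(s,\mu)$ is analytically measurable. So the relation $\pi_i(s,\mu)\geq\pi_i(s',\mu)$ is $\bDelta^1_2$, and we quantify universally over $s'$. \end{proof}

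We prove the equation $\RAT(E)=\RCBR(E)$ for all $\bSigma^1_3$ relations in three settings. The first is a random extension, of the kind used to make $\bDelta^1_3$ sets measurable without an inaccessible cardinal (see \cite{js3} and \cite[Chapter 9]{bj}).

\begin{thm}\label{random} Suppose all $\bSigma^1_2$ sets are measurable in $V$, and $h$ is generic over $V$ for the measure algebra of $2^{\omega_1}$. Then in $V[h]$, $\RAT(E)=\RCBR(E)$ for every $\bSigma^1_3$ relation $E$. \end{thm}

\begin{proof} We use two standard properties of this extension. Every real of $V[h]$ has the form $f(y)$, where $f$ is a Borel map coded in $V$ and $y$ is random over $V$. Also, for every real $b$ of $V[h]$ there is a real in $V[h]$ that is random over $V[b]$.

Let $U\subseteq\N^2$ be the usual lightface $\Pi^1_2$ set universal for $\bPi^1_2$. In $V$, let $S$ be the disjoint sum of all trees $r$ on $\omega^2\times\omega$ for which it is forced that $p[r]\subseteq U$. Then $p[S]\subseteq U$ in $V[h]$. We check the reverse inclusion.

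Let $f(y)\in U$, where $f$ is coded by a real $a\in V$ and $y$ is random over $V$. By (F4) and (F5) there is a Borel set $K$ coded in $L[a]$ such that, in any generic extension, a real $y'$ random over $L[a]$ satisfies $f(y')\in U$ if and only if $y'\in K$. By (F6) there is in $V$ a Borel set $B$ of measure one that is disjoint from each null Borel set coded in $L[a]$. Disjointness of Borel sets is absolute, so $B$ consists of reals random over $L[a]$ in every extension. In $V$, choose $r$ with $p[r]=f[K\cap B]$. This equation persists by Shoenfield absoluteness, so $r$ is a summand of $S$. Since $y\in K\cap B$, we have $f(y)\in p[S]$.

Now work in $V[h]$. Every $\bSigma^1_3$ relation $E$ has the form $e[U_d]$ for a real $d$ and a continuous $e:\N\to Z$. The section $U_d$ is the projection of the section tree $S_d$, and $L[S_d,a]\subseteq V[d,a]$ for every real $a$. So this representation is small, and Theorem \ref{main} applies. \end{proof}

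Under determinacy we follow the normed induction argument of \cite{z1} and \cite{z3}. We save a level of determinacy by replacing uniformization through scales with the unfolded form of Harrington's covering game (for which see \cite[Chapter 33]{jech}). The next lemma is the standard output of that game, and we include the proof.

\begin{lem}\label{cover} Assume $\bPi^1_k$-Determinacy, where $k\geq1$. Let $Y,Y'$ be Polish and let $A\subseteq Y\times Y'$ be $\bSigma^1_{k+1}$.
\begin{enumerate}
\item For each $\mu\in\Delta(Y)$ the set $\proj_Y(A)$ is $\mu$-measurable, and there is a Borel $f$ with $(y,f(y))\in A$ for $\mu$-almost every $y\in\proj_Y(A)$.
\item The set $\{(y,\mu)\in Y\times\Delta(Y')\mid\mu(A_y)=1\}$ is $\bSigma^1_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof} For (1), it suffices by (F3) to find an analytic $A'\subseteq A$ whose projection contains almost every point of $\proj_Y(A)$. Absorbing a real quantifier into $Y'$ and using Borel embeddings, we may assume that $Y=Y'=C$ and $A$ is $\bPi^1_k$. Choose an analytic $A'\subseteq A$ whose projection has the largest possible measure, and a Borel subset $B$ of that projection with the same measure. Put $A^*=A\setminus(B\times C)$. Every analytic subset of $A^*$ has null projection, and we must show that $A^*$ does too.

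Fix $\varepsilon>0$ and consider the following $\bPi^1_k$ game. In round $n$, player I plays bits $y(n),z(n)$, and player II answers with a clopen set $O_n$ such that $\mu(O_n)\leq\varepsilon8^{-n-1}$. Player I wins if $(y,z)\in A^*$ and $y\notin\bigcup_nO_n$. The pairs produced by a winning strategy for I would form an analytic subset of $A^*$. Its projection would be null, so II could cover it by a legal sequence of moves and defeat the strategy. Hence II has a winning strategy. The union of all its answers contains $\proj_Y(A^*)$ and has measure at most $\sum_n4^{n+1}\varepsilon8^{-n-1}=\varepsilon$.

For (2), we show by induction on $l\leq k+1$ that for $A\in\bSigma^1_l$ both $\mu(A_y)=1$ and $\mu(A_y)>0$ are $\bSigma^1_l$ conditions. The case $l=1$ is (F2). Suppose the assertion holds for some $l\leq k$. Taking complements, it holds for $\bPi^1_l$. Let $A$ be the projection of a $\bPi^1_l$ set $P\subseteq Y\times Y'\times\N$. By (1), $\mu(A_y)=1$ if and only if some $\nu\in\Delta(Y'\times\N)$ with marginal $\mu$ has $\nu(P_y)=1$, and likewise for positive measure. These conditions are $\bSigma^1_{l+1}$. \end{proof}

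\begin{thm}\label{det} Let $n\geq1$ and assume $\bDelta^1_{2n}$-Determinacy. Then $\RAT(E)=\RCBR(E)$ for every $\bSigma^1_{2n+1}$ relation $E$. \end{thm}

\begin{proof} By a theorem of Martin (see \cite{ks}), $\bPi^1_{2n}$-Determinacy holds. Let $\Gamma=\bPi^1_{2n+1}$, which is normed by the First Periodicity Theorem \cite[6B]{mosch}. Consider the monotone operator
$$\Psi(D)=\{x\in X\mid\neg\exists\mu\ [(x,\mu)\in E\text{ and }\mu(X\setminus D)=1]\}.$$
By Lemma \ref{cover}(2), the set $\{(y,x)\mid x\in\Psi(D_y)\}$ is in $\Gamma$ whenever $D\subseteq Y\times X$ is in $\Gamma$. The Normed Induction Theorem \cite[7C.8]{mosch} says that the least fixed point of such an operator is in $\Gamma$. Its complement is $R=\RAT(E)$, so $R$ is $\bSigma^1_{2n+1}$.

It follows that $E'=\{(x,\mu)\in E\mid\mu(R)=1\}$ is $\bSigma^1_{2n+1}$, and its projection is $R$. If $\mu(R)=1$, then Lemma \ref{cover}(1) gives $\nu$ with $\nu(E')=1$ and $\marg(\nu)=\mu$. Since $R$ is universally measurable, $\bary(\nu)(R)=1$, and the step can be repeated. So there is an $E$-chain over $\delta_s$ for each $s\in R$, and Lemma \ref{chain} applies. \end{proof}

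For the third setting we quote some core model theory. Suppose $\kappa_0<\kappa_1$ are measurable cardinals and $\bDelta^1_2$-Determinacy fails. Let $S$ be the Martin--Solovay tree formed from the uniform indiscernibles for members of $V_{\kappa_0}$. It projects to the universal $\Pi^1_2$ set $U$. There is a real $a_0$ such that, for every real $a\geq_Ta_0$, Steel's core model $K_a$ over $a$, of height $\kappa_1$, exists and has the following properties.
\begin{enumerate}
\item[(K1)] $S\in K_a$. This is established in the proof of Steel's $\Sigma^1_3$-correctness theorem \cite[Theorem 7.9]{steel}, relativized to $a$; see also \cite[Section 4]{wilson}.
\item[(K2)] The order of construction on the reals of $K_a$ has length at most $\omega_1$, and the set of reals coding its countable initial segments is $\Sigma^1_3(a)$. See \cite{steel2} and \cite{ikegami}.
\end{enumerate}

\begin{thm}\label{core} Suppose there are two measurable cardinals and all $\bDelta^1_3$ sets are measurable. Then $\RAT(E)=\RCBR(E)$ for every $\bSigma^1_3$ relation $E$. \end{thm}

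\begin{proof} By Theorem \ref{det} we may assume that $\bDelta^1_2$-Determinacy fails. Let $a\geq_Ta_0$. There is a random real over $K_a$, by the argument of \cite{js} as lifted in \cite{ikegami}, which we recall. If there is none, then for $x\in C$ let $\rho(x)<\omega_1$ be the position of the first real of $K_a$ that codes a null Borel set containing $x$. By (K2), both $\rho(x)\leq\rho(y)$ and $\rho(y)<\rho(x)$ are $\Sigma^1_3(a)$ relations. So $\{(x,y)\mid\rho(x)\leq\rho(y)\}$ is $\bDelta^1_3$, and hence measurable. Its horizontal sections are null, so it is null by Fubini's Theorem. But this set and its reflection cover $C^2$, a contradiction.

By (K1), every real of $L[S,a]$ belongs to $K_a$. Thus there is a random real over $L[S,a]$ for all $a\geq_Ta_0$, and therefore for all reals $a$. As in the proof of Theorem \ref{random}, the sections of $S$ give every $\bSigma^1_3$ relation a small Suslin representation, and Theorem \ref{main} applies. \end{proof}

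\begin{proof}[Proof of Theorem 3] Part (1) follows from Proposition \ref{counter}, since $G_F$ has analytically measurable payoffs when $F$ is co-analytic. By Lemma \ref{pi2}, parts (2), (3) and (4) follow from Theorems \ref{random}, \ref{det} and \ref{core} respectively. For (2) we take a ground model of $\mathsf{MA}+\neg\mathsf{CH}$, in which all $\bSigma^1_2$ sets are measurable. \end{proof}

\begin{rem} Parts (2) and (3) of Theorem 3 cannot be improved by a further level. In the canonical inner model for a measurable cardinal, analytic determinacy holds and the reals have a $\Delta^1_3$ wellorder \cite{silver}. So by part (1), analytic determinacy does not suffice for analytically measurable games. Next, suppose the Fundamental Theorem holds for all games whose payoffs are measurable for the $\sigma$-algebra generated by the $\bSigma^1_2$ sets. Part (1) makes $\bPi^1_2$ sets universally measurable. Proposition \ref{counter} with $F\in\bPi^1_2$ then makes all $\bDelta^1_4$ sets measurable. In particular all $\bSigma^1_3$ sets are measurable, so $\omega_1$ is inaccessible in $L$ by Shelah \cite{shelah}. \end{rem}

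\begin{rem} Related questions arise in measurable gambling theory. Maitra, Purves and Sudderth \cite{mps2} study when a process whose transitions are chosen from a Borel relation can be kept in a Borel set forever, which is close to the setting of Corollary \ref{analytic}. In \cite{mps1} they show that the measurability of certain optimal return functions is equivalent to the measurability of all $\bSigma^1_2$ sets. \end{rem}

\end{document}
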